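\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F_p}
\newcommand{\OO}{\mathcal O}
\newcommand{\Sd}{\mathscr S}
\newcommand{\Qp}{\mathscr Q}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[All Heisenberg group determinants]{A complete description of the integer group determinants for the Heisenberg group of order $p^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Group determinant, Heisenberg group, logarithmic derivative, cyclotomic unit, power residue}
\subjclass[2020]{Primary: 11C20, 15B36; Secondary: 11R18, 11A15, 20C05}

\begin{document}

\begin{abstract}
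We determine all integer group determinants of the Heisenberg group of order $p^3$ for every prime $p\geq 5$, regular or not. Mossinghoff and Pinner obtained the values coprime to $p$ from a congruence, and settled the case $p=3$. We prove a converse to the congruence underlying their theorem and deduce an explicit criterion for the multiples of $p$. This gives the least power of $p$ all of whose multiples occur, which is $p^{p^2+p+5}$ for regular $p\geq 7$, a power residue condition at the $p$ smallest positive valuations, and a closed form for $p=5$.

We also find the sharp divisibility condition for the Heisenberg group of order $p^{2n+1}$, for every odd $p$ and every $n$.
\end{abstract}

\maketitle

\section{Introduction}

To an element $F=\sum_{g\in G}a_gg$ of the integral group ring of a finite group $G$ one attaches the \textit{integer group determinant}, or Lind-Mahler measure,
$$ M_G(F)=\det\left(a_{gh^{-1}}\right)_{g,h\in G}. $$
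Taussky-Todd's problem is to describe the set $\Sd(G)$ of these integers. When $G$ is a $p$-group, $\Sd_0(G)$ will denote the multiples of $p$ in $\Sd(G)$ and $\Sd_1(G)$ the remaining values. Throughout, $p$ is an odd prime and $\Z_n$ is the cyclic group of order $n$.

The problem was solved for $\Z_p$ by Laquer \cite{Laquer} and Newman \cite{Newman}, and for the groups of order at most $14$ by Pinner and Smyth \cite{smallgps}. For the Heisenberg group
$$ H_p=\langle x,y,z \;:\; x^p=y^p=z^p=1,\; xz=zx,\; yz=zy,\; yx=xyz\rangle, $$
the main theorem of Mossinghoff and Pinner \cite{MP} is the congruence
\begin{equation}\label{MPcong} M_{H_p}(F)\equiv F(1,1,1)^{p^3} \bmod p^3. \end{equation}
They went on to show that
\begin{equation}\label{MPsets} \Sd_1(H_p)=\{m\;:\;m^{p-1}\equiv 1 \bmod p^3\},\qquad \Sd_0(H_p)\subseteq p^{p^2+3}\Z, \end{equation}
that the exponent $p^2+3$ is sharp, and that $\Sd_0(H_3)=3^{12}\Z$. As far as we know, $\Sd_0(H_p)$ has not been determined for any $p\geq5$.

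There has been recent progress on related groups. Mossinghoff and Pinner found $\Sd(\Z_{25})$ and $\Sd(\Z_{27})$ in \cite{MPcirc}, and in \cite{MPab} they found the sharp power of $p$ for $\Z_p^n$ when $n\leq 5$ or $p=3$. For $\Z_p^2$ with $p\geq 7$, Panraksa \cite{PanB} determined the least power of $p$ all of whose multiples occur, and described the whole set when $p$ is regular. In \cite{PanM} he studied the other non-abelian group of order $p^3$, with complete answers for $p=3$ and $5$.

The congruence \eqref{MPcong} comes from a relation between the linear and the non-linear factors of the determinant. We show that, apart from a degenerate case, this is the only relation between them (Theorem~\ref{exact}). We then determine $\Sd_0(H_p)$ for every $p\geq5$ (Theorem~\ref{main}). Together with \cite{MP}, this solves Taussky-Todd's problem for $H_p$ for all odd $p$. No regularity assumption or unproved conjecture is needed.

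The prime $3$ turns out to be the only one with $\Sd_0(H_p)=p^{p^2+3}\Z$. For instance,
$$ \Sd_0(H_5)=5^{33}\Z\;\cup\;\bigcup_q 5^{28}q\,\Z, $$
where $q$ runs over the primes $q\equiv 1 \bmod 5$ that do not divide the $(q-1)/5$-th Fibonacci number. For regular $p\geq 7$ and $v\geq 1$ we have
$$ p^v\in\Sd(H_p)\iff p^v\Z\subseteq \Sd(H_p)\iff v\geq p^2+p+5, $$
and Theorem~\ref{powers} gives the exact exponent for the irregular primes as well.

Section~\ref{secAb} analyses the linear factors, which come from the group $\Z_p^2$. The results on $H_p$ are stated in Section~\ref{secHeis} and proved in Section~\ref{secProofs}. In Section~\ref{secHigher} we extend the sharp divisibility in \eqref{MPsets} to the Heisenberg groups of order $p^{2n+1}$.

\section{The group $\Z_p^2$}\label{secAb}

Let $w=e^{2\pi i/p}$, $\OO=\Z[w]$ and $u=w-1$. Let $N$ be the norm from $\mathbb Q(w)$ to $\mathbb Q$ and $\sigma_t$ the automorphism $w\mapsto w^t$. Then $N(u)=p$, $p\OO=u^{p-1}\OO$ and $p\equiv -u^{p-1} \bmod u^p$. Put
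$$ A=\Z[x,y]/(x^p-1,y^p-1),\qquad I=(x-1,y-1),\qquad \Phi_p(x)=1+x+\cdots+x^{p-1}. $$
The \textit{character values} of $f\in A$ are
$$ a=f(1,1),\qquad \alpha_\tau=f(w,w^\tau)\quad(\tau\in\F),\qquad \alpha_\infty=f(1,w). $$
They are all congruent mod $u$, and
$$ M_{\Z_p^2}(f)=a\prod_{\tau\in\F\cup\{\infty\}}N(\alpha_\tau). $$
For the Heisenberg group we must also keep track of the integer
$$ c(f):=\text{the coefficient of $1$ in $f^p\in A$}. $$
We shall use freely that $f^p\equiv f(1,1) \bmod pA$, and that $f^p \bmod p^2A$ depends only on $f \bmod pA$. Call $f$ \textit{degenerate} if $f\in I^2+pA$.

\begin{lemma}\label{degenerate}
If $f$ is degenerate, then $p^{2p+3}\mid M_{\Z_p^2}(f)$ and $p^2\mid c(f)$.
\end{lemma}

\begin{proof}
The first claim holds because $p\mid a$ and $u^2$ divides each of the $p+1$ values $\alpha_\tau$. For the second, consider the set of $f\in I^2$ with $f^p\in p^2A$. It contains every product of two elements of $I$. It is closed under addition, since $(f_1+f_2)^p-f_1^p-f_2^p\in pI^{2p}\subseteq p^2A$ for $f_1,f_2\in I^2$. So it is all of $I^2$.
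\end{proof}

\subsection{Logarithmic derivatives}

In characteristic $p$ the exponential and logarithmic series are always truncated below degree $p$, and $[T^j]$ denotes the coefficient of $T^j$. The substitution $w\mapsto e^T$ identifies $\OO/p\OO$ with $\F[T]/(T^{p-1})$, and we write $\gamma(T)$ for the image of $\gamma$. For $\gamma$ coprime to $p$, Kummer's \textit{logarithmic derivatives} $\ell_j(\gamma)\in\F$ are given, up to factorials, by
$$ \log\frac{\gamma(T)}{\gamma(0)}=\sum_{j=1}^{p-2}\ell_j(\gamma)T^j. $$
For a non-zero polynomial $h\in\F[T]$ we define $\ell_j(h)$ in the same way, after dividing $h$ by its lowest term. Note that $\ell_j(\gamma\gamma')=\ell_j(\gamma)+\ell_j(\gamma')$ and $\ell_j(\sigma_t\gamma)=t^j\ell_j(\gamma)$. Let
$$ J:=\{1\leq j\leq p-2\;:\;\ell_j(\varepsilon)=0\text{ for every unit $\varepsilon$ of $\OO$}\}. $$
The following facts are classical; compare \cite[\S3]{PanB}. Here $B_j$ is the $j$th Bernoulli number, and $h^+$ and $h^-$ are the two factors of the class number of $\mathbb Q(w)$.

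\begin{lemma}\label{units}
Let $p\geq5$.
\begin{enumerate}
\item[(i)] The odd elements of $J$ are $3,5,\ldots,p-2$. An even $j\in J$ has $p\mid B_j$. If $p\nmid h^+$, then every even $2\leq j\leq p-3$ with $p\mid B_j$ is in $J$.
\item[(ii)] $\ell_j(e^T-1)=0$ for all $j\in J$.
\item[(iii)] A unit $h$ of $\F[T]/(T^{p-1})$ is the image of a unit of $\OO$ if and only if $\ell_j(h)=0$ for all $j\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every unit is a power of $w$ times a real unit \cite[Proposition~1.5]{Wash}, and $\log w(T)=T$. This gives the odd elements of $J$. For $2\leq j\leq p-2$ we have $\ell_j(e^T-1)=B_j/(j\cdot j!)$, so the cyclotomic units $\varepsilon_t=(w^t-1)/(w-1)$ satisfy
\begin{equation}\label{cyc} \varepsilon_t\equiv t \bmod u,\qquad \ell_j(\varepsilon_t)=(t^j-1)\frac{B_j}{j\cdot j!}. \end{equation}
Taking $t$ to be a primitive root shows that $p\mid B_j$ for $j\in J$, and (ii) follows. The last claim of (i) holds because the $\varepsilon_t$ and $-w$ generate a subgroup of index $h^+$ in the units \cite[Theorem~8.2]{Wash}.

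For (iii), the image of the units contains $\F^\times$, since $\varepsilon_t^p\equiv t \bmod p$. The vectors $(\ell_j(\varepsilon))_j$ form a Galois stable subspace of $\F^{p-2}$. As the characters $t\mapsto t^j$ are distinct, this subspace is the sum of the coordinate axes with $j\notin J$.
\end{proof}

For $\alpha=u\beta\in u\OO$ put
$$ \widetilde\alpha=(e^T-1)\beta(T)\in\F[T]/(T^p). $$
This map is additive with kernel $u^p\OO$, and $\widetilde p=-T^{p-1}$. If $h\in\Z[y]$ has $h(1)=pa'$, then writing $h=pa'+(y-1)h_1$ gives
\begin{equation}\label{tilde} \widetilde{h(w)}=h(e^T)-a'T^{p-1}. \end{equation}
The next lemma is a form of the reconstruction lemmas of \cite[\S2]{PanB}, which are traced there to Hoechsmann.

\begin{lemma}\label{glue}
An integer $a=pa'$ and elements $\alpha_\tau\in u\OO$, $\tau\in\F\cup\{\infty\}$, are the character values of some $f\in A$ if and only if there is a $P\in\F[S,T]/(S,T)^p$ with no constant term such that
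\begin{equation}\label{glueeq} \widetilde\alpha_\tau=P(T,\tau T)\quad(\tau\in\F),\qquad \widetilde\alpha_\infty=P(0,T)-a'T^{p-1}. \end{equation}
In both directions one can take $P=f(e^S,e^T)-a'S^{p-1}$.
\end{lemma}

\begin{proof}
Necessity follows from \eqref{tilde}. Conversely, $e^S-1$ and $e^T-1$ generate the ring $\F[S,T]/(S,T)^p$, so some $f\in a+I$ has $f(e^S,e^T)=P+a'S^{p-1}$. Its non-trivial character values are correct mod $u^p\OO=pu\OO$. Fix one of the $p+1$ characters, let $g$ generate its kernel, and let it take the value $w$ at the group element $g'$. Adding $\Phi_p(g)(g'-1)h(g')$ to $f$, with $h$ an integer polynomial, changes this character value by $puh(w)$. It changes neither the other character values nor $f(e^S,e^T)$. So the values can be corrected one at a time.
\end{proof}

\subsection{The non-degenerate polynomials}

Let $p\geq 5$. By a \textit{family} we mean a tuple $\Gamma=(\gamma_\tau)_{\tau\in\F\cup\{\infty\}}$ of elements of $\OO$ coprime to $p$. Its norm is $N(\Gamma)=\prod_\tau N(\gamma_\tau)$. For $j\in J$ and $0\leq r\leq p-1-j$ we put, with $0^0=1$,
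$$ \mu_{j,r}=\sum_{\tau\in\F}\tau^{p-1-j-r}\ell_j(\gamma_\tau),\qquad \mu(\Gamma)=\mu_{p-2,1}=\sum_{\tau\in\F}\ell_{p-2}(\gamma_\tau). $$

\begin{definition}\label{type}
Let $d,k\geq 1$. The family $\Gamma$ has \textit{type} $(d,k)$ if there is a polynomial
\begin{equation}\label{shape} \psi=\sum_{d\leq i\leq p-2}\psi_iT^i\in\F[T],\qquad \psi_d\neq0\text{ if }d\leq p-2, \end{equation}
(so $\psi=0$ if $d>p-2$) such that
\begin{enumerate}
\item[(A)] $r\mu_{j,r}=[T^j]\psi^r$ for all $j\in J$ with $j\leq p-3$ and all $1\leq r\leq p-1-j$;
\item[(B)] $\mu_{j,0}+\ell_j(\gamma_\infty)=\ell_j(\psi)$ for all $j\in J$ with $j\leq p-2-d$;
\item[(C)] $[T^{p-2}]\psi\neq\mu(\Gamma)$ if $k=1$, and $[T^{p-2}]\psi=\mu(\Gamma)$ if $k\geq2$.
\end{enumerate}
\end{definition}

A family may have several types, or none. The conditions, like $\mu(\Gamma)$, depend only on the ideals $\gamma_\tau\OO$.

\begin{theorem}\label{abelian}
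Let $p\geq5$. If $f\in A$ is non-degenerate and $M_{\Z_p^2}(f)$ is a non-zero multiple of $p$, then there are a family $\Gamma$ of some type $(d,k)$ and integers $m_0$, $b$ coprime to $p$ with
\begin{equation}\label{abeq} M_{\Z_p^2}(f)=p^{p+1+d+k}N(\Gamma)m_0,\qquad c(f)\equiv -pb\,\mu(\Gamma) \bmod p^2. \end{equation}
Conversely, given any $\Gamma$ of type $(d,k)$ and any $m_0$ coprime to $p$, some non-degenerate $f$ satisfies \eqref{abeq} for some $b$ coprime to $p$.
\end{theorem}

For regular $p$ and $d+k\leq 3$, a criterion for the value of $M_{\Z_p^2}(f)$ is given in \cite[Theorem~B]{PanB}. We need all $p$, $d$ and $k$, and above all the formula for $c(f)$.

\begin{proof}
\textit{Step 1.} We first examine \eqref{glueeq} for polynomials of the form
\begin{equation}\label{weier} P=U(S,T)\bigl(S-T\chi(T)\bigr),\qquad U(0,0)=b\neq0,\quad \chi\in T\F[T],\quad \deg\chi\leq p-2. \end{equation}
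Write $\log(U/b)\equiv\sum_{j=1}^{p-2}Q_j \bmod (S,T)^{p-1}$, with $Q_j$ a form of degree $j$, and set
\begin{equation}\label{psichi} \psi=\chi+(a'/b)T^{p-2}. \end{equation}
For $\alpha_\tau=u\gamma_\tau$ ($\tau\in\F$) and $\alpha_\infty=u^{d+1}\gamma_\infty$, the equations \eqref{glueeq} say that, mod $T^p$,
\begin{align*}
(e^T-1)\gamma_\tau(T)&\equiv T\,U(T,\tau T)\bigl(1-\tau\chi(\tau T)\bigr),\\
(e^T-1)^{d+1}\gamma_\infty(T)&\equiv -T\,U(0,T)\,\psi(T).
\end{align*}
They imply that $\psi$ has the shape \eqref{shape} and, by Lemma~\ref{units}(ii), that for $j\in J$
\begin{align}
\ell_j(\gamma_\tau)+\sum_{s=1}^{j}\frac{\tau^{j+s}}{s}[T^j]\chi^s&=Q_j(1,\tau) &&(\tau\in\F),\label{fin}\\
\ell_j(\gamma_\infty)-\ell_j(\psi)&=Q_j(0,1) &&(j\leq p-2-d).\label{inf}
\end{align}
Conversely, if \eqref{shape}, \eqref{fin} and \eqref{inf} hold, then by Lemma~\ref{units}(iii) the equations \eqref{glueeq} hold after each $\gamma_\tau$, including $\gamma_\infty$, is multiplied by a suitable unit.

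A function $h$ on $\F$ is a polynomial of degree at most $j$ exactly when $\sum_\tau\tau^{p-1-j-r}h(\tau)=0$ for $1\leq r\leq p-1-j$, and its coefficient of $\tau^j$ is then $-\sum_\tau\tau^{p-1-j}h(\tau)$. Apply this to the left side of \eqref{fin}. For $0\leq r\leq p-2$ and $1\leq s\leq p-2$, the sum $\sum_\tau\tau^{p-1+s-r}$ is $-1$ if $s=r$ and $0$ otherwise. Also $[T^j]\chi^r=0$ for $r>j$. Hence some form $Q_j$ of degree $j$ satisfies \eqref{fin} if and only if
\begin{equation}\label{moments} r\mu_{j,r}=[T^j]\chi^r\qquad(1\leq r\leq p-1-j), \end{equation}
and then $Q_j(0,1)=-\mu_{j,0}$, so that \eqref{inf} becomes (B). For $j\leq p-3$ the equations \eqref{moments} are (A). For $j=p-2$ they say that
\begin{equation}\label{top} \mu(\Gamma)=[T^{p-2}]\chi. \end{equation}

\textit{Step 2.} Let $f$ be as in the first assertion, so that $a=pa'=p^km_0$ with $k\geq1$ and $p\nmid m_0$. Automorphisms of $\Z_p^2$ preserve the measure and $c(f)$, so we may assume that $f\equiv b(x-1) \bmod I^2+pA$ with $p\nmid b$. Hensel's lemma over the local ring $\F[y]/(y-1)^p$ gives
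\begin{equation}\label{factor} f\equiv V(x,y)\bigl(x-g(y)\bigr) \bmod pA,\qquad V(1,1)=b,\quad g\equiv 1 \bmod (y-1)^2. \end{equation}
Define $\chi$ by $\log g(e^T)\equiv T\chi(T) \bmod T^p$. Since $e^S-e^{T\chi}$ is $S-T\chi$ times a polynomial with constant term $1$, and $S^{p-1}\equiv S^{p-2}(S-T\chi) \bmod (S,T)^p$, the polynomial $P=f(e^S,e^T)-a'S^{p-1}$ has the form \eqref{weier}. By Lemma~\ref{glue}, and since $\alpha_\infty\neq 0$, we have $\alpha_\tau=u\gamma_\tau$ and $\alpha_\infty=u^{d+1}\gamma_\infty$ for a family $\Gamma$ and some $d\geq 1$. Step~1 gives (A) and (B), while \eqref{psichi} and \eqref{top} give (C). The formula for the measure follows.

\textit{Step 3.} We compute $c(f)$ for this $f$. As $V^p\equiv b$ and $(x-g)^p\equiv0 \bmod pA$, we have $c(f)\equiv b\,c(x-g)=b(1-c(g)) \bmod p^2$.

Consider the multiplicative group of all $g\in\F[y]/(y^p-1)$ with $g(1)=1$. Any integer lift has $g^p\equiv 1 \bmod p$, so $\lambda(g)=(c(g)-1)/p \bmod p$ is a well-defined homomorphism from this group to $\F$. It is invariant under $y\mapsto y^t$ for $p\nmid t$. The map $g\mapsto\log g(e^T)$ identifies the group with the additive group $T\F[T]/(T^p)$, and turns $y\mapsto y^t$ into $T\mapsto tT$. Hence $\lambda(g)$ is a constant multiple of $[T^{p-1}]\log g(e^T)$. The constant is $1$, because $g=1+\Phi_p(y)$ has $\log g(e^T)=T^{p-1}$ and $g^p\equiv1+p\Phi_p(y) \bmod p^2$.

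For the $g$ in \eqref{factor} we therefore get $\lambda(g)=[T^{p-2}]\chi=\mu(\Gamma)$, and so $c(f)\equiv-pb\,\mu(\Gamma) \bmod p^2$.

\textit{Step 4.} Conversely, let $\Gamma$ have type $(d,k)$, with polynomial $\psi$, and put $a=pa'=p^km_0$. By (C) there is a $b\in\F^\times$ with $a'/b=[T^{p-2}]\psi-\mu(\Gamma)$. Define $\chi$ by \eqref{psichi}. Then \eqref{moments} holds for every $j\in J$, and we obtain forms $Q_j$ satisfying \eqref{fin} and \eqref{inf}. Take $U=b\exp(\sum_{j\in J}Q_j)$ in \eqref{weier}. By Step~1 and Lemma~\ref{glue}, after changing the $\gamma_\tau$ by units there is an $f$ with character values $a$, $u\gamma_\tau$ and $u^{d+1}\gamma_\infty$. It has $f\equiv b(x-1) \bmod I^2+pA$, so Steps~2 and~3 apply with no change of coordinates and give \eqref{abeq}.
\end{proof}

Replacing the $f$ of Step~4 by $f(x,x^ty)$ and applying Step~2 shows that the types of a family are unchanged by a translation $\tau\mapsto\tau+t$ of the indices.

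\section{The Heisenberg groups}\label{secHeis}

\subsection{The values of the $H_p$ measure}

Let $X$ be the $p\times p$ matrix sending the $i$th basis vector to the $(i+1)$st, cyclically, and let $Y=\diag(1,w,\ldots,w^{p-1})$. Then $YX=wXY$, and $x\mapsto X$, $y\mapsto Y$, $z\mapsto w$ defines a representation $\phi$ of $H_p$. The non-linear irreducible representations are the $p-1$ Galois conjugates of $\phi$. So for $F\in\Z[H_p]$ the Frobenius factorization reads, as in \cite[\S3]{MP},
\begin{equation}\label{frob} M_{H_p}(F)=M_{\Z_p^2}(f)\,N(D(F))^p,\qquad f=F(x,y,1),\quad D(F)=\det\phi(F)\in\OO. \end{equation}
Our first theorem says exactly how $f$ constrains $D(F)$.

\begin{theorem}\label{exact}
Let $p\geq3$. Every $F\in\Z[H_p]$ with $F(x,y,1)=f$ satisfies
\begin{equation}\label{Dcong} D(F)\equiv c(f) \bmod u^p. \end{equation}
Conversely, let $f\in A$ be non-degenerate and let $\delta\in\OO$ be non-zero, with $\delta\equiv c(f) \bmod u^p$. Then some $F\in\Z[H_p]$ has $F(x,y,1)=f$ and $D(F)=\delta$.
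\end{theorem}

The congruence \eqref{Dcong}, with a different expression for its right side, is the first step in the proof of \eqref{MPcong} in \cite{MP}. The new part is the converse. Some hypothesis on $f$ is needed there: if $f=0$, then $F=(z-1)F'$, and $D(F)/u^p=D(F')$ must be congruent to a rational integer mod $u^p$.

We can now describe the multiples of $p$, in the terms of Definition~\ref{type}.

\begin{theorem}\label{main}
Let $p\geq5$, $v\geq1$ and $p\nmid m$. Then $p^vm\in\Sd(H_p)$ if and only if there is a family $\Gamma$ of some type $(d,k)$ such that $N(\Gamma)\mid m$ and
\begin{equation}\label{level}
v=\begin{cases} p^2+1+d+k, & \text{if }\mu(\Gamma)\neq0,\\ p^2+p+1+d+k, & \text{if }\mu(\Gamma)=0.\end{cases}
\end{equation}
\end{theorem}

For given $v$ and $m$ this is a finite test over $\F$, since only finitely many principal ideals have norm dividing $m$. We draw some explicit consequences.

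For $p\geq7$ let $d_p$ be the least even $d\geq 2$ such that $j+j/d\geq p$ for every $j\in J$ divisible by $d$. Put
$$ n_5=33,\qquad n_p=p^2+p+3+d_p\quad(p\geq7). $$

\begin{theorem}\label{powers}
For $p\geq5$ and $v\geq1$,
$$ p^v\in\Sd(H_p)\iff p^v\Z\subseteq\Sd(H_p)\iff v\geq n_p. $$
Always $n_p\leq p^2+2p-2$, and $n_p=p^2+p+5$ if $p\geq 7$ is regular.
\end{theorem}

When $p\nmid h^+$, Lemma~\ref{units}(i) gives $n_p$ from the Bernoulli numbers alone. For example, the only irregular index of $103$ is $24$, so $d_{103}=10$. The number $d_p$ was introduced by Panraksa \cite[Theorem~A]{PanB}, who showed that the corresponding exponent for $\Z_p^2$ is $p+3+d_p$. Thus passing from $\Z_p^2$ to $H_p$ raises that exponent by $p^2$, although it raises the least positive valuation only by $p^2-p$.

The $p$ valuations that account for this difference carry a power residue condition. Let $\Qp_p$ be the set of primes $q\equiv1 \bmod p$ for which
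$$ \prod_{t=1}^{p-1}(\rho^t-1)^{t^{p-3}} $$
is not a $p$th power mod $q$, where $\rho$ has order $p$ mod $q$. The choice of $\rho$ is immaterial, as the proof of Lemma~\ref{recip} shows.

\begin{theorem}\label{residue}
Let $p\geq5$. Every $v\geq p^2+3$ is the valuation of an element of $\Sd(H_p)$. If $p^vm\in\Sd(H_p)$ with $p\nmid m$ and $1\leq v\leq p^2+p+2$, then $m$ has a prime factor in $\Qp_p$.
\end{theorem}

For a prime cofactor the parity of $v$ also matters.

\begin{corollary}\label{primes}
Let $p\geq11$ be regular, let $q\neq p$ be prime, and let $1\leq v\leq p^2+p+2$. Then $p^vq\in\Sd(H_p)$ if and only if
$$ v-p^2\in\{4,6,\ldots,p-1\}\cup\{p,p+1,p+2\} $$
and $q=N(\gamma)$ for some $\gamma\in\OO$ with $\ell_3(\gamma)=\ell_5(\gamma)=\cdots=\ell_{p-4}(\gamma)=0$ and $\ell_{p-2}(\gamma)\neq0$.
\end{corollary}

\subsection{The group $H_5$}

Up to fifth powers, $\prod_t(w^t-1)^{t^2}$ equals $\varphi^{-2}$, where $\varphi=(1+\sqrt5)/2$. So $\Qp_5$ consists of the primes $q\equiv1 \bmod 5$ for which $\varphi$ is a quintic non-residue. By Binet's formula these are the ones not dividing the $(q-1)/5$-th Fibonacci number. They are Tanner's \textit{perissads} $11,31,41,61,71,\ldots$; the other primes $q\equiv 1 \bmod 5$ are his \textit{artiads} $211,281,421,\ldots$, see \cite{Lehmer}. The same primes appear for $\Z_{25}$ in \cite{MPcirc} and for $\Z_{25}\rtimes\Z_5$ in \cite{PanM}.

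\begin{theorem}\label{p=5}
We have
$$ \Sd(H_5)=\{m\;:\;m\equiv\pm1,\pm57 \bmod 125\}\;\cup\;5^{33}\Z\;\cup\;\bigcup_{q\in\Qp_5}5^{28}q\,\Z. $$
\end{theorem}

\begin{proof}
By \eqref{MPsets} and Theorems~\ref{powers} and~\ref{residue}, it remains to obtain the multiples of $5^{28}q$ for $q\in\Qp_5$. Since $\OO$ is a principal ideal domain, $q=N(\gamma_0)$ for some $\gamma_0$. Take the other $\gamma_\tau$ equal to $1$. Then $\mu(\Gamma)=\ell_3(\gamma_0)\neq0$ by Lemma~\ref{recip} below. Here $J=\{3\}$, so (A) and (B) are empty. The choice $\psi=T$ gives type $(1,1)$, and $\psi=T+\mu(\Gamma)T^3$ gives type $(1,k)$ for all $k\geq2$. Now apply Theorem~\ref{main}.
\end{proof}

\section{Proof of Theorems~\ref{exact}--\ref{residue} and Corollary~\ref{primes}}\label{secProofs}

The ring $\Lambda=\phi(\Z[H_p])$ is the free $\OO$-module on the $p^2$ matrices $X^iY^j$, which we index by the elements of $\Z_p^2$. Each has $p$th power $1$, and all but the identity have trace zero. So the coefficient of $X^iY^j$ in a matrix $C$ is $p^{-1}\tr(C(X^iY^j)^{-1})$, and
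\begin{equation}\label{conductor} p\,\mathrm{Mat}_p(\OO)\subseteq\Lambda. \end{equation}
We begin with a matrix version of \cite[Lemma~4.1]{MP}, proved by the same use of Newton's identities.

\begin{lemma}\label{newton}
If $t$ is an indeterminate and $C\in\Lambda[t]$, then
$$ \det C\equiv p^{-1}\tr C^p \bmod p^2\OO[t]. $$
\end{lemma}

\begin{proof}
Let $e_i$ and $s_i=\tr C^i$ be the elementary symmetric functions and the power sums of the eigenvalues. Each $s_i$ is divisible by $p$. The identities $ie_i=\sum_{l=1}^i(-1)^{l-1}e_{i-l}s_l$ give $p\mid e_i$ and $ie_i\equiv(-1)^{i-1}s_i \bmod p^2$ for $1\leq i<p$. For $i=p$ they then give
$$ pe_p\equiv s_p-\sum_{l=1}^{p-1}\frac{s_ls_{p-l}}{p-l}=s_p-\sum_{l=1}^{(p-1)/2}\frac{p\,s_ls_{p-l}}{l(p-l)}\equiv s_p \bmod p^3. \qedhere $$
\end{proof}

In the next proof we fix $f$, adjust $D(F)$ locally at $u$, and then pass to a global solution. Panraksa uses this scheme for $\Z_{p^2}\rtimes\Z_p$ in \cite[\S2]{PanM}, with strong approximation for the last step. Here elementary matrices suffice.

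\begin{proof}[Proof of Theorem~\ref{exact}]
Let $C\in\Lambda[t]$ have coefficients $b_g$, $g\in\Z_p^2$. Since the trace is invariant under cyclic shifts,
\begin{equation}\label{orbits} p^{-1}\tr C^p=\sum_gb_g^p+p\sum w^{n(g_1,\ldots,g_p)}b_{g_1}\cdots b_{g_p}. \end{equation}
The second sum is over the non-constant sequences in $\Z_p^2$ with product $1$, taken up to cyclic shift, and the $n(g_1,\ldots,g_p)$ are integers. The integer $c(f)$ is given by the same expression with $1$ in place of $w$ and the coefficients $a_g$ of $f$ in place of the $b_g$. For $C=\phi(F)$ we have $b_g\equiv a_g \bmod u$, hence $b_g^p\equiv a_g^p \bmod u^p$. So \eqref{Dcong} follows from Lemma~\ref{newton}.

For the converse, choose any $F_0$ with $F_0(x,y,1)=f$ and put $C=\phi(F_0)$. Since $\phi(z-1)=u$, it is enough to find a matrix of determinant $\delta$ in $C+u\Lambda$.

As $f$ is non-degenerate, $f^{p-1}\notin I^p+pA$. On the other hand $\Phi_p(x)\Phi_p(y)\in I^{2p-2}+pA$. So the coefficients of $f^{p-1}$ are not all congruent mod $p$. The coefficients of $C^{p-1}$ are congruent to them mod $u$. Hence there is a difference $E$ of two of the matrices $X^iY^j$ for which $p^{-1}\tr(C^{p-1}E)$ is coprime to $u$. By Lemma~\ref{newton} and \eqref{orbits}, $\det(C+tE)$ is congruent mod $p$ to $\sum_gb_g^p+t^p-t^p$, which does not involve $t$. By Lemma~\ref{newton} again, its coefficient of $t$ is $\tr(C^{p-1}E) \bmod p^2$. Therefore
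$$ \det(C+tE)=\det C+p\bigl(\beta t+t^2h(t)\bigr),\qquad u\nmid\beta,\quad h\in\OO[t]. $$
Now $(\delta-\det C)/p\in u\OO$. So Hensel's lemma gives a $t\in u\OO$ such that $C_1=C+tE$ satisfies
$$ \det C_1\equiv\delta \bmod u^{s+p},\qquad s=\ord_u\delta. $$

Over the localization $\OO_{(u)}$, the Smith normal form gives
$$ C_1=R_1\diag(u^{i_1},\ldots,u^{i_{p-1}},\xi)R_2,\qquad R_1,R_2\in \mathrm{SL}_p(\OO_{(u)}). $$
Here $i=i_1+\cdots+i_{p-1}\leq s$, and $\delta/u^i$ is an element of $\OO$ congruent to $\xi$ mod $u^p$. Replace $\xi$ by $\delta/u^i$. Since $\OO_{(u)}$ is local, $R_1$ and $R_2$ are products of elementary matrices; replace the off-diagonal entry of each of these by an element of $\OO$ congruent to it mod $u^p$. The result is a matrix $C_2$ over $\OO$ with $\det C_2=\delta$ and $C_2\equiv C_1 \bmod u^p$. By \eqref{conductor}, $C_2\in C_1+u\Lambda=C+u\Lambda$.
\end{proof}

\begin{lemma}\label{trivial}
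Let $p\geq5$. For each $v\geq n_p$, the family with all $\gamma_\tau=1$ has a type $(d,k)$ satisfying \eqref{level}. Moreover $d_p\leq p-5$ for $p\geq7$, so $n_p\leq p^2+2p-2$ for all $p\geq5$.
\end{lemma}

\begin{proof}
All the $\mu_{j,r}$ vanish for this family. If $p=5$, then $\psi=T+T^3$ gives type $(1,1)$ and $\psi=T$ gives type $(1,k)$ for $k\geq2$. If $p\geq7$, then $\psi=T^{d_p}$ satisfies (A) by the definition of $d_p$, and it satisfies (B). Granted that $d_p\leq p-5$, it gives type $(d_p,k)$ for every $k\geq2$.

For regular $p\geq7$ we have $d_p=2\leq p-5$. Suppose that $p$ is irregular, so $p\geq37$, and that $d_p>p-5$. Then each even $d$ with $(p-1)/2\leq d\leq p-5$ has a multiple in $J$, which can only be $d$ itself. So $p$ divides at least $(p-7)/4$ of $B_2,B_4,\ldots,B_{p-3}$. Each of these contributes a factor $p$ to $h^-$, by the class number formula \cite[proof of Theorem~5.16]{Wash}. The bound $h^-<2p(p/24)^{(p-1)/4}$ of \cite{Mets} now gives $24^{(p-1)/4}<2p^{5/2}$, which is false for $p\geq 37$.
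\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $\Gamma$ is given. Theorem~\ref{abelian} with $m_0=m/N(\Gamma)$ supplies a non-degenerate $f$ of measure $p^{p+1+d+k}m$. If $\mu(\Gamma)\neq0$, then $c(f)\equiv pt \bmod p^2$ with $1\leq t<p$, and we take $\delta=p(w^t-1)/(w-1)$, of norm $p^{p-1}$. If $\mu(\Gamma)=0$, then $p^2\mid c(f)$, and we take $\delta=u^p$, of norm $p^p$. In each case $\delta\equiv c(f) \bmod u^p$. By Theorem~\ref{exact} and \eqref{frob}, some $F$ has $M_{H_p}(F)=p^vm$ with $v$ as in \eqref{level}.

Conversely, let $M_{H_p}(F)=p^vm$. By Lemma~\ref{trivial} we may assume that $v<n_p$, so $v<p^2+2p+3$. By \eqref{MPcong} we have $p\mid f(1,1)$. If $f$ were degenerate, Lemma~\ref{degenerate} and \eqref{Dcong} would give $v\geq(2p+3)+p^2$. So Theorem~\ref{abelian} applies. It gives a family $\Gamma$ of type $(d,k)$ with $N(\Gamma)\mid m$ and
$$ v=p+1+d+k+p\ord_uD(F). $$
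If $\mu(\Gamma)\neq0$, then $p\parallel c(f)$, and \eqref{Dcong} gives $\ord_uD(F)=p-1$. If $\mu(\Gamma)=0$, then $\ord_uD(F)\geq p$, and equality holds because $v<p^2+2p+3$. This proves \eqref{level}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{powers}]
By Lemma~\ref{trivial} and Theorem~\ref{main}, we need only show that $p^v\in\Sd(H_p)$ implies $v\geq n_p$. The family given by Theorem~\ref{main} then consists of units. So the left sides of (A) and (B) vanish, $\mu(\Gamma)=0$, and $v=p^2+p+1+d+k$. This settles $p=5$.

For $p\geq7$ we must show that $d+k\geq d_p+2$. This is clear if $d\geq p-4$, so let $d\leq p-5$. Condition (A) with $r=1$ gives $\psi_3=\psi_5=\cdots=\psi_{p-4}=0$, and with $j=r=3$ it gives $\psi_1=0$. Thus $\psi$ has no odd terms below degree $p-2$, and $d$ is even. If $j=rd\in J$, then $[T^j]\psi^r=\psi_d^r\neq0$, so (A) forces $r\geq p-j$. Hence $d\geq d_p$. Finally, (B) for the odd number $j=p-2-d\geq3$ reads $0=\psi_{p-2}/\psi_d$. By (C), $k\geq2$.
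\end{proof}

\begin{lemma}\label{recip}
Let $p\geq5$ and let $\gamma\in\OO$ be coprime to $p$. If $\ell_{p-2}(\gamma)\neq0$, then $N(\gamma)$ has a prime factor in $\Qp_p$. If $N(\gamma)\in\Qp_p$, then $\ell_{p-2}(\gamma)\neq0$.
\end{lemma}

\begin{proof}
Consider the unit $\eta=\prod_{t=1}^{p-1}\varepsilon_t^{\,t^{p-3}}$, with $\varepsilon_t$ as in \eqref{cyc}. Since $p\mid\sum_tt^{p-3}$, it equals $\prod_t(w^t-1)^{t^{p-3}}$ up to $p$th powers. Hence $\sigma_t\eta=\eta^{t^2}$ up to $p$th powers. For a prime ideal $\mathfrak q$ above $q\neq p$, the $p$th power residue symbol therefore satisfies
$$ \left(\frac{\eta}{\sigma_t\mathfrak q}\right)^t=\left(\frac{\eta}{\mathfrak q}\right). $$
As $\sigma_q\mathfrak q=\mathfrak q$, the symbol is trivial unless $q\equiv1 \bmod p$. So $(\eta/\mathfrak q)\neq1$ exactly when $q\in\Qp_p$. It now suffices to show that $(\eta/\gamma)=1$ if and only if $\ell_{p-2}(\gamma)=0$. This is a case of Kummer's supplementary law for units, and we include a proof.

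Let $K$ be the completion of $\mathbb Q(w)$ at $u$. By Hilbert reciprocity \cite[Chapter~VI, \S8]{Neukirch}, $(\eta/\gamma)=1$ if and only if the Hilbert symbol $(\eta,\gamma)$ of $K$ is trivial. Decompose $K^\times/K^{\times p}$ into the eigenspaces $V_i$, $i \bmod (p-1)$, on which $\sigma_t$ acts as $t^i$. This group has the basis $u$ and $1+u^i$ for $1\leq i\leq p$, and on the corresponding graded pieces $\sigma_t$ acts as $1$ and $t^i$. So for $j=2$ and $j=p-2$ the space $V_j$ is a line, and a unit has trivial component in $V_j$ exactly when $\ell_j$ vanishes on it. By \eqref{cyc},
$$ \ell_2(\eta)=\frac1{24}\sum_{t=1}^{p-1}t^{p-3}(t^2-1)=-\frac1{24}\neq0, $$
so $\eta$ spans $V_2$. The Hilbert symbol is non-degenerate and Galois equivariant. It therefore pairs $V_2$ non-trivially with $V_{p-2}$ and trivially with every other $V_i$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{residue}]
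The $\ell_j(\gamma_\tau)$ can be prescribed freely by choosing the $\gamma_\tau$ mod $p$, and the $\mu_{j,r}$ are independent linear forms in them. So we can satisfy (A), (B) and $\mu(\Gamma)=1$ for any given $\psi$. Taking $\psi=T$ gives type $(1,1)$, and $\psi=T+T^{p-2}$ gives type $(1,k)$ for all $k\geq2$. By Theorem~\ref{main}, every $v\geq p^2+3$ occurs.

If $v\leq p^2+p+2$, then \eqref{level} forces $\mu(\Gamma)\neq0$. Thus some $\ell_{p-2}(\gamma_\tau)\neq0$, and Lemma~\ref{recip} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{primes}]
In this range \eqref{level} forces $\mu(\Gamma)\neq0$. So $\Gamma$ must consist of units together with one element $\gamma$ of norm $q$, with $\ell_{p-2}(\gamma)\neq0$, whose index is in $\F$. After a translation that index is $0$. Then $\mu_{j,p-1-j}=\ell_j(\gamma)$, and the other $\mu_{j,r}$ vanish.

As $3<p-4$, the cases $r=1$ and $j=r=3$ of (A) say that $\psi$ has no odd terms below degree $p-2$. Since $J$ has only odd elements, the rest of (A) then says that $\ell_3(\gamma)=\cdots=\ell_{p-4}(\gamma)=0$. For $d=2,4,\ldots,p-5$, condition (B) is equivalent to $\psi_{p-2}=0$, and (C) then holds only for $k=1$. The only other possibility is $d\geq p-3$. There (B) is empty, and $d=p-3$ allows every $k\geq1$. So the possible values of $1+d+k$ are $4,6,\ldots,p-3$ and all integers from $p-1$ on.
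\end{proof}

\section{The Heisenberg groups of order $p^{2n+1}$}\label{secHigher}

Let $H_{p,n}$ be the extraspecial group of order $p^{2n+1}$ and exponent $p$. It has generators $x_1,y_1,\ldots,x_n,y_n,z$ with $y_ix_i=x_iy_iz$, all other pairs commuting.

\begin{theorem}\label{higher}
Let $p\geq3$, $n\geq1$ and
$$ \nu=(p-1)p^{2n-1}+1+\sum_{k=0}^{p-2}\frac{p^{\max\{0,\,2n-k(k+1)/2\}}-1}{p-1}. $$
Then $\Sd_0(H_{p,n})\subseteq p^\nu\Z$, and some $F$ has $p^\nu\parallel M_{H_{p,n}}(F)$.
\end{theorem}

For $n=1$ this is the exponent $p^2+3$ of \cite{MP}. Our count for the linear factors continues the argument of \cite[\S6]{MPab}, where the linear and quadratic terms are used. The use of Jacobson's formula for the non-linear factor is familiar from quantization in characteristic $p$; see \cite{BK}.

\begin{proof}
Let $f$ be the image of $F$ in $\Z[\Z_p^{2n}]$ and let $a$ be the sum of its coefficients. Now let $\phi$ be the representation of degree $p^n$ in which $x_i$ and $y_i$ act as $X$ and $Y$ on the $i$th tensor factor and $z$ acts as $w$. With $\delta=\det\phi(F)$ we have
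$$ M_{H_{p,n}}(F)=M_{\Z_p^{2n}}(f)\,N(\delta)^{p^n}. $$

\textit{The non-linear factor.} Put $\Lambda=\phi(\Z[H_{p,n}])$. Then $R=\Lambda/u\Lambda$ is the commutative local ring $\F[\Z_p^{2n}]$. Let $\mathfrak r$ be its maximal ideal and $\epsilon:\Lambda\to R/\mathfrak r=\F$ the residue map. Jacobson's formula \cite[Chapter~V, \S7]{Jacobson} states that in any ring
\begin{equation}\label{jac} (C+E)^p=C^p+E^p+\sum_{i=1}^{p-1}L_i(C,E)+pW(C,E). \end{equation}
Here $L_i$ is an integer combination of iterated commutators with $p-i$ entries $C$ and $i$ entries $E$, $L_1=(\operatorname{ad}C)^{p-1}E$, and $W$ is a non-commutative integer form of degree $p$.

Each commutator in $\Lambda$ gains a factor $u$, so the $L_i$ lie in $u^{p-1}\Lambda=p\Lambda$. Thus the $p$th power map is additive mod $p\Lambda$. Since the group has exponent $p$, it follows that $C^p\equiv\epsilon(C) \bmod p\Lambda$ for all $C\in\Lambda$. In particular, $u\mid\det C$ if and only if $\epsilon(C)=0$. So the measure of $F$ is coprime to $p$ unless $a=pa'$, which we now assume.

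When $\epsilon(C)=0$ we have $C^p/p\in\Lambda$, and we put $\theta(C)=\epsilon(C^p/p)$. From $\delta^p=p^{p^n}\det(\phi(F)^p/p)$ we get
\begin{equation}\label{nonlin} \ord_pN(\delta)^{p^n}\geq(p-1)p^{2n-1},\quad\text{with equality if }\theta(\phi(F))\neq0. \end{equation}

\textit{The linear factors.} Write $f(e^{S_1},\ldots,e^{S_{2n}})=P_1+\cdots+P_{p-1}$ over $\F$, modulo terms of degree at least $p$, with $P_i$ a form of degree $i$. By \eqref{tilde}, for $\mathbf s\in\F^{2n}\setminus\{0\}$ the value $\alpha=f(w^{s_1},\ldots,w^{s_{2n}})$ has $\widetilde\alpha=\sum_iP_i(\mathbf s)T^i-a'T^{p-1}$. Let $z_k$ be the number of common zeros of $P_1,\ldots,P_k$ in $\F^{2n}$, with $z_0=p^{2n}$. Summing $\ord_u\alpha$ over one $\mathbf s$ from each line through the origin gives
\begin{equation}\label{lin} \ord_pM_{\Z_p^{2n}}(f)\geq1+\sum_{k=0}^{p-2}\frac{z_k-1}{p-1}. \end{equation}
Equality holds if $P_{p-1}$ never takes the value $a' \bmod p$. Warning's second theorem \cite{Warning} says that polynomials in $2n$ variables over $\F$ with a common zero, and with degrees summing to at most $s$, have at least $p^{2n-s}$ common zeros. Hence
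\begin{equation}\label{warn} z_k\geq p^{\max\{0,\,2n-k(k+1)/2\}}. \end{equation}
Together, \eqref{nonlin}, \eqref{lin} and \eqref{warn} show that $p^\nu\mid M_{H_{p,n}}(F)$.

\textit{Sharpness.} Let $S_1$ and $S_2$ correspond to $x_1$ and $y_1$. Take successive blocks of $1,2,\ldots,p-2$ variables from $S_1,\ldots,S_{2n}$; if the variables run out, the later blocks are short or empty. Put $P_1=S_1$ and $P_{p-1}=0$. For $2\leq k\leq p-2$ let $P_k$ be a form of degree $k$ in the $k$th block that vanishes only when all the variables of that block do. The norm form of $\mathbb F_{p^k}$, restricted to a subspace, is such a form. Then \eqref{warn} is an equality for $0\leq k\leq p-2$. Choose $F_0$ with coefficient sum $0$ having these forms, and consider
$$ F=F_0+t\,\Phi_p(y_1)+(2-t)p,\qquad t\in\{0,1\}. $$
This has the same $P_1,\ldots,P_{p-2}$, with $P_{p-1}=tS_2^{p-1}$ and $a'=2$. So \eqref{lin} is an equality for both values of $t$.

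Put $C=\phi(F_0)$ and $E=\phi(\Phi_p(y_1))$. Adding an integer multiple of $p$ does not change $\theta$. By \eqref{nonlin} it therefore suffices to show that $\theta(C+E)\neq\theta(C)$. We divide \eqref{jac} by $p$ and apply $\epsilon$. The terms $E^p=p^{p-1}E$ and $pW(C,E)$ contribute nothing, as $\epsilon(C)=\epsilon(E)=0$.

The bracket $\{C_1,C_2\}=(C_1C_2-C_2C_1)/u$ descends to $R$ and is a derivation in each argument, so $\{\mathfrak r^i,\mathfrak r^j\}\subseteq\mathfrak r^{i+j-2}$, where $\mathfrak r^i=R$ for $i\leq0$. Since $u^{p-1}/p\equiv-1 \bmod u$, the image of $L_i/p$ in $R$ is $-L_i$ formed with this bracket. In $R$ we have $E=(y_1-1)^{p-1}$ and $C\equiv x_1-1 \bmod \mathfrak r^2$. So the image of $L_i/p$ lies in the power of $\mathfrak r$ with exponent
$$ i(p-1)+(p-i)-2(p-1)=(i-1)(p-2), $$
and only $i=1$ can contribute. The derivation $\partial=\{C,\cdot\}$ has $\partial y_1\equiv\{x_1,y_1\}\equiv-1 \bmod \mathfrak r$. Hence
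$$ \partial^{p-1}(y_1-1)^{p-1}\equiv(p-1)!\,(\partial y_1)^{p-1}\equiv-1 \bmod \mathfrak r, $$
and $\theta(C+E)=\theta(C)+1$.
\end{proof}

\end{document}
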